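\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\L{\mathbb{L}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\e{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dev}{dev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Maximal disks with polygonal boundary in Minkowski $3$-space,
beyond generic position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every unclosed spacelike polygonal curve in Minkowski $3$-space
bounds infinitely many maximal disks which have a helicoidal end and are
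smooth and spacelike away from the vertices. This removes both the genericity
assumption and the singularities from the unclosed case of a theorem stated by
Desideri. We show that the closed case of that statement is false. Existence
is restored if the boundary may overshoot along the lines carrying the edges:
in this sense, every closed spacelike polygon without coplanar non-consecutive
edges bounds a generalized maximal disk. If the edge directions pairwise span
spacelike planes, this disk can be chosen without interior branch point.
\end{abstract}

\section*{Introduction}

Maximal surfaces are the spacelike surfaces of zero mean curvature in
$\L^3=(\R^3,\dd X_1^2+\dd X_2^2-\dd X_3^2)$. They are often studied together
with their singularities. The \emph{generalized maximal surfaces} of Estudillo
and Romero~\cite{ER} are the conformal harmonic maps into $\L^3$ whose induced
metric is not identically zero. Those without branch point are the
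\emph{maxfaces} of Umehara and Yamada~\cite{UY}. The metric of a maxface may
still vanish along curves.

Most existence results for the Plateau problem in $\L^3$ start from a
spacelike surface spanning the given curve. This is the case in the work of
Bartnik and Simon~\cite{BS} on graphs, and in its extensions by
Quien~\cite{Quien} and Bartnik~\cite{Bartnik}. Ye and Ma~\cite{YM} constructed
such a surface, and hence a maximal graph, for closed curves of index one with
spacelike osculating planes.

Desideri~\cite{De} used Garnier's method to treat polygonal curves for which
no spanning surface is given. A polygonal curve is \emph{spacelike} if the
directions of any two consecutive edges span a spacelike plane. It may be
\emph{unclosed}, that is, begin and end with a half-line; these two edges then
count as consecutive. According to~\cite[Theorem~1]{De}, such a curve is the
boundary of a maxface of disk type, with a helicoidal end in the unclosed
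case, as soon as it is in \emph{generic position}:
\begin{itemize}
\item[(G1)] the directions of \emph{any} two edges span a spacelike plane;
\item[(G2)] two distinguished consecutive directions are coplanar with no
other one.
\end{itemize}
Condition (G1) is not dense among spacelike polygons. It fails, for instance,
near the quadrilateral $(1,1,\e)$, $(-1,1,-\e)$, $(-1,-1,\e)$, $(1,-1,-\e)$
for small $\e>0$. We know of no later extension of this statement. Our first
result needs neither condition, and it gives regular surfaces instead of
maxfaces.

\begin{thm}\label{thm-unclosed}
Let $P\subset\L^3$ be an unclosed polygonal curve with spacelike edges, such
that the directions of its two half-lines span a spacelike plane. Then $P$
bounds infinitely many maximal disks with a helicoidal end which are smooth
spacelike immersions in the interior and along the open edges.
\end{thm}

For closed curves there is no analogue, even with singularities and branch
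points allowed. In particular the closed case of~\cite[Theorem~1]{De} does not
hold as stated.

\begin{thm}\label{thm-obstruction}
For every $N\geq4$ there is a non-empty open set of closed spacelike $N$-gons
in generic position which bound no generalized maximal disk.
\end{thm}

The difficulty is that the boundary of a maxface turns back when it meets a
singular point along a straight line (Remark~\ref{rem-fold}). The surfaces
produced by Garnier's method follow the lines which carry the edges, but not
monotonically. We say that such a surface is bounded by $P$ \emph{with
overshoot} (Definition~\ref{def-overshoot}). In Euclidean space this is the
boundary condition of Marx and Shiffman~\cite{Marx}, studied by
Heinz~\cite{Heinz79}. We solve this problem on an explicit open and dense set
of closed spacelike polygons.

\begin{thm}\label{thm-closed}
Let $P\subset\L^3$ be a closed spacelike polygon, no two non-consecutive edges
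of which are coplanar.
\begin{itemize}
\item[(i)] $P$ bounds with overshoot a generalized maximal disk.
\item[(ii)] If $P$ satisfies \textup{(G1)}, this disk can be chosen without
interior branch point.
\end{itemize}
\end{thm}

These results have some limits. The disks of Theorem~\ref{thm-unclosed} may
have an angle larger than $2\pi$ at the end and at some vertices. They can be
made embedded near the vertices of $P$ at the cost of an arbitrarily small
overshoot (Remark~\ref{rem-spike}). In Theorem~\ref{thm-closed}, we do not
know whether branch points can be avoided without (G1). We also leave open
which closed polygons with coplanar non-consecutive edges bound a disk with
overshoot; some do not (Remark~\ref{rem-planar}).

\bigskip

Section~\ref{section-max} contains the definitions and deduces
Theorem~\ref{thm-obstruction} from an argument of Rad\'o. In
Section~\ref{section-unclosed} we prove Theorem~\ref{thm-unclosed} by applying
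the theory of Bartnik and Simon on a many-sheeted flat domain with concave
boundary. Many-sheeted domains were used for minimal graphs by Cos\'in and
Ros~\cite{CR} and by Mazet~\cite{Mazet}.

The remaining sections prove Theorem~\ref{thm-closed}. In
Section~\ref{section-energy} we study the Lorentzian Dirichlet energy, with
the pre-images of the vertices as parameters, as Courant did in Euclidean
space (see~\cite{DHS}). Two skew lines are always joined by a timelike chord,
so this energy can be driven to $-\infty$ along every degeneration of the
parameters. This rules out minimization, but it gives a minimax problem, which
we solve in Section~\ref{section-minimax}. In Section~\ref{section-branch} we
exclude branch points by splitting them. The corresponding Euclidean theorem
for area minimizers goes back to Osserman~\cite{Osserman},
Gulliver~\cite{Gulliver} and Alt. The idea of detecting a branch point by a
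higher-order variation of the energy is taken from Tromba~\cite{Tromba}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal surfaces and their boundary curves}
\label{section-max}

\subsection{Generalized maximal surfaces}

We write $\ip{\ }{\,}$ for the Lorentzian product and its complex bilinear
extension, and $|\cdot|$ for the Euclidean norm. The \emph{vertical
projection} is $X\mapsto X_1+iX_2$. For a map $X$ of the variable $z=x+iy$ we
set
\[
\Phi=X_x-iX_y,\qquad q=\ip\Phi\Phi,\qquad e=\ip{X_x}{X_x}+\ip{X_y}{X_y}.
\]
If $X$ is harmonic, $\Phi$ and $q$ are holomorphic. A \emph{generalized
maximal surface} is a harmonic map with $q\equiv0$ and $e\not\equiv0$. Its
\emph{singular points} are the zeros of $e$, and its \emph{branch points} are
the zeros of $\Phi$.

\begin{lemma}\label{lemma-null}
We always have $e+|q|\geq0$. At a point where $e=q=0$, the image of $\dd X$
lies in a lightlike line. A harmonic map on a connected domain with
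$e\equiv q\equiv0$ takes its values in an affine lightlike line.
\end{lemma}

\begin{proof}
The eigenvalues of the induced metric are $(e\pm|q|)/2$, and $\L^3$ contains
no plane on which the metric is negative semi-definite. This gives the first
two claims. In the last case, either $X$ is constant, or $[\Phi]$ is a
holomorphic map into the complex projective plane with real lightlike values.
Such a map is constant.
\end{proof}

\subsection{Disks with a polygonal boundary curve}

Polygonal curves are parametrized curves with finitely many edges. They may
intersect themselves.

\begin{defn}\label{def-bound}
Let $M$ be a closed topological disk if $P$ is closed, and a closed
topological half-plane if $P$ is unclosed. A continuous proper map
$X:M\to\L^3$ is a generalized maximal disk \emph{bounded by} $P$ if
$X|_{\partial M}$ runs once through $P$ in a weakly monotone way, and if $X$
is a generalized maximal surface for some complex structure on the interior of
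$M$.

The disk has a \emph{helicoidal end} if, up to an isometry of $\L^3$, it is
given outside a compact subset of $M$ by
\[
(\rho\cos\theta,\ \rho\sin\theta,\ c_0+c_1\theta+w),\qquad
\rho> R,\quad 0\leq\theta\leq\omega,
\]
where $w$ vanishes for $\theta\in\{0,\omega\}$ and
$|w|+\rho|\nabla w|=O(\rho^{-\mu})$ for some $\mu>0$.
\end{defn}

If the two half-lines of $P$ lie on intersecting lines, then necessarily
$c_1=0$ and the helicoid is a plane.

\begin{defn}\label{def-overshoot}
Let $P$ be closed, with vertices $a_1,\dots,a_N$ (indices modulo $N$), and let
$L_i$ be the line through $a_i$ and $a_{i+1}$. A generalized maximal surface
$X$ on the upper half-plane $\C_+$ is \emph{bounded by $P$ with overshoot} if
it extends continuously to $\overline\R=\R\cup\{\infty\}$, and if there are
cyclically ordered points $t_1,\dots,t_N\in\overline\R$ with $X(t_i)=a_i$ and
$X([t_i,t_{i+1}])\subset L_i$.
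\end{defn}

The image of $[t_i,t_{i+1}]$ is then a segment containing the edge
$[a_i,a_{i+1}]$.

\subsection{An obstruction}

\begin{prop}\label{prop-obstruction}
Let $P$ be a closed polygon with the following properties.
\begin{itemize}
\item[(a)] Some parallel projection $\Pi$ maps $P$ bijectively onto a convex
plane polygon.
\item[(b)] The vertical projection of $P$ has winding numbers of both signs.
\end{itemize}
Then $P$ bounds no generalized maximal disk.
\end{prop}

\begin{proof}
Let $X:M\to\L^3$ be such a disk. We recall Rad\'o's argument (see~\cite{DHS})
showing that $\Pi\circ X$ has rank two in the interior. If this fails at
$z_0$, there is a non-constant affine function $\ell$ such that
$h=\ell\circ\Pi\circ X$ and $\dd h$ vanish at $z_0$. By (a), $h\not\equiv0$,
and each of the sets $\{h>0\}$, $\{h<0\}$ meets $\partial M$ in a connected
set. By the maximum principle all their components reach $\partial M$, so both
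sets are connected. Around $z_0$ there are at least four sectors on which the
sign of $h$ alternates. A Jordan curve in $\{h>0\}\cup\{z_0\}$ through two
positive sectors separates two negative ones, a contradiction.

Thus $\dd X$ has rank two, and $X$ is a spacelike immersion by
Lemma~\ref{lemma-null}. Its vertical projection is then a local diffeomorphism
in the interior, with a Jacobian of constant sign. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-obstruction}]
Consider the non-planar quadrilateral with vertices
\begin{equation}\label{bowtie}
(-1,0,0),\quad(2,0,0),\quad(0,1,1),\quad(0,-2,1).
\end{equation}
The projection along the line joining the midpoints of its diagonals maps it
onto a parallelogram. Its vertical projection consists of two triangles with
winding numbers $1$ and $-1$. Properties (a) and (b), with all the angles in
(a) less than $\pi$, survive cutting off a small corner and are stable under
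perturbation. So for every $N\geq4$ they hold for an $N$-gon in which no three
edge directions are coplanar and no two edges have parallel vertical
projections. Multiplying $X_3$ by a small $\e>0$ preserves all this and
ensures (G1). All these conditions are open, and
Proposition~\ref{prop-obstruction} applies.
\end{proof}

\begin{rem}\label{rem-fold}
In~\cite[Section~5]{De} the length of an edge is computed as $\int|f_i|$,
where the real function $f_i$ is shown to change sign at each singular
boundary point. But $f_i$ is, up to a fixed sign, the velocity of $X$ along
$L_i$. So $X$ turns back at these points, and the distance between the two
vertices is $|\int f_i|$.

This also affects unclosed curves, if one works in the class $\mathcal X^n_D$
of~\cite{De}. That class is narrower than Definition~\ref{def-bound}; for
instance, it asks for a conformal parametrization which is a homeomorphism on
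the boundary. By what precedes, its elements have no singular boundary point.
By the expansions at the vertices in~\cite[Section~3.2]{De}, their vertical
projection therefore lies on the same side of all the edges. For a non-planar
curve with three edges, the Fuchs relation forces both finite angles to be
less than $\pi$ (\emph{loc.\ cit.}). So this class is empty when the projected
curve turns once to the left and once to the right.
\end{rem}

\begin{rem}\label{rem-planar}
The vertical projection of~\eqref{bowtie} is a spacelike polygon in the plane
$X_3=0$. It bounds no disk even with overshoot. Indeed such a disk would have
$X_3\equiv0$, so $X_1+iX_2$ would be holomorphic or anti-holomorphic, and
overshoot does not change winding numbers.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unclosed polygonal curves}
\label{section-unclosed}

In this section we prove Theorem~\ref{thm-unclosed}. The surfaces will be
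many-sheeted graphs of solutions of
\begin{equation}\label{mse}
(1-|\nabla h|^2)\Delta h+\nabla^2h(\nabla h,\nabla h)=0,\qquad|\nabla h|<1.
\end{equation}
A \emph{light segment} of a $1$-Lipschitz function $h$ is a segment $[z,z']$
with $|h(z)-h(z')|=|z-z'|>0$. We use the following results.

\begin{thm}[{Bartnik and Simon~\cite[Section~1, Theorem~3.2,
Corollary~4.2]{BS}}]\label{thm-BS}
Let $U$ be a bounded convex plane domain and $\psi$ a $1$-Lipschitz function
on $\partial U$.
\begin{itemize}
\item[(i)] There is a unique $1$-Lipschitz extension $v_\psi$ of $\psi$
maximizing $\int_U\sqrt{1-|\nabla v|^2}$, and
$\sup|v_\psi-v_{\psi'}|\leq\sup|\psi-\psi'|$. Any solution of~\eqref{mse} with
boundary values $\psi$ equals $v_\psi$.
\item[(ii)] Every light segment of $v_\psi$ in $U$ extends to a light segment
with both endpoints on $\partial U$.
\item[(iii)] If there is no such segment, $v_\psi$ is a smooth solution
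of~\eqref{mse} in $U$.
\end{itemize}
\end{thm}

\subsection{A flat domain with concave boundary}

We choose coordinates in which both half-lines of $P$ are horizontal. Let
$\sigma_0,\dots,\sigma_m\subset\C$ be the vertical projections of the edges,
$z_j$ the vertex between $\sigma_{j-1}$ and $\sigma_j$, and $\nu_j$ the left
unit normal of $\sigma_j$. Choose numbers $\beta_j\geq0$ with
$\nu_j=e^{-i\beta_j}\nu_{j-1}$. Consider the pieces
\[
\sigma_j+[0,\infty)\nu_j\qquad\text{and}\qquad
\{z_j+\rho e^{-i\theta}\nu_{j-1}:\ \rho\geq0,\ 0\leq\theta\leq\beta_j\},
\]
where the sector is many-sheeted if $\beta_j\geq2\pi$. Gluing them in order
along their common rays gives a complete flat surface $\Omega$, homeomorphic
to a closed half-plane. It carries a proper map $\dev:\Omega\to\C$, which is a
local isometry away from the vertices and sends $\partial\Omega$ onto the
projection of $P$. The angle of $\Omega$ at $z_j$ is $\pi+\beta_j$. Since
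$\beta_j$ is only prescribed modulo $2\pi$, there are infinitely many choices.
The resulting disks will be distinguished by these angles.

The height of $P$ is a bounded function on $\partial\Omega$. Since the edges
are spacelike, it is $\kappa$-Lipschitz for the arc length, with $\kappa<1$.
We extend it to a function $h_0$ on $\Omega$ which is constant on each sector
and along the rays of direction $\nu_j$ issuing from $\sigma_j$. Then $h_0$ is
bounded and $\kappa$-Lipschitz for the path metric of $\Omega$.

Let $o$ be the intersection point of the lines containing $\sigma_0$ and
$\sigma_m$, and $\rho=|\dev-o|$. For large $R$, the function $\rho$ is a
proper submersion on $\{\rho\geq R\}$, with gradient tangent to
$\partial\Omega$. Its level sets there are connected, because $\Omega$ has
only one end. Hence $\{\rho\geq R\}$ is a sector $0\leq\theta\leq\omega$ in
the universal cover of $\{|z-o|\geq R\}$.

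\subsection{The Dirichlet problem}

\begin{prop}\label{prop-dirichlet}
There is a bounded $1$-Lipschitz function $h$ on $\Omega$, equal to $h_0$ on
$\partial\Omega$, which is a smooth solution of~\eqref{mse} away from the
vertices, up to and including the open edges.
\end{prop}

\begin{proof}
For large $k$, maximize $\int_{\{\rho\leq k\}}\sqrt{1-|\nabla v|^2}$ among the
$1$-Lipschitz functions equal to $h_0$ on $\partial\Omega\cup\{\rho\geq k\}$.
A maximizer $h_k$ exists by Ascoli's theorem and concavity. By truncation we
may assume $\inf h_0\leq h_k\leq\sup h_0$. A subsequence converges locally
uniformly to a function $h$. On any small interior disk, $h_k$ is the
maximizer for its own boundary values when $k$ is large. By
Theorem~\ref{thm-BS}(i), so is $h$.

Suppose that $h$ has an interior light segment. By Theorem~\ref{thm-BS}(ii),
$h$ has slope one along the maximal interior geodesic containing it. This
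geodesic has finite length $l$, since $h$ is bounded, so both its endpoints
lie on $\partial\Omega$. There $h=h_0$, whence $l\leq\kappa l$, which is
absurd. So $h$ solves~\eqref{mse} in the interior.

Now take a small closed half-disk of $\Omega$ centered on an open edge. Any
two points of the graph above it are joined by a spacelike chord. Choose new
Lorentz coordinates in which the edge lies on the $X_1$-axis. The new vertical
projection is injective on this graph, so its image is a Jordan domain with a
segment of the axis in its boundary. Near the given point, the surface is
therefore the graph of a solution $\tilde h$ over a half-disk, vanishing on
the diameter. The odd extension of $\tilde h$ to the disk is $1$-Lipschitz and
has no light segment. The maximizer with the same values on the circle is thus
a smooth solution. By uniqueness it is odd, and then equal to $\tilde h$ on
the half-disk. So the surface extends by reflection to a regular maximal
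surface across the edge.
\end{proof}

\subsection{The behavior at infinity}

The following proposition completes the proof of Theorem~\ref{thm-unclosed}.

\begin{prop}
The disk $X=(\dev,h):\Omega\to\L^3$ has a helicoidal end.
\end{prop}

\begin{proof}
The function $h$ is constant on each side of the sector $\{\rho\geq R\}$.
Choose $c_0,c_1$ so that $w=h-c_0-c_1\theta$ vanishes on both sides. Repeated
reflection extends $h$ to a solution for $\rho>R$ and all $\theta\in\R$, and
$w$ remains bounded. So $h$ has uniformly bounded oscillation on the disk of
radius $\rho/2$ centered at any point with $\rho\geq3R$.

Parametrize the graph over this disk conformally by a map $(F,X_3)$ on the
unit disk, sending $0$ above the center. Both $F$ and $X_3$ are harmonic, so
$|\nabla X_3(0)|\leq C$. By Heinz's lemma~\cite{Heinz52}, the norm of the
differential at $0$ of a harmonic diffeomorphism of the unit disk fixing $0$
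is bounded below by a positive absolute constant. Hence
$\|\dd F(0)\|\geq c\rho$. By conformality, $\dd F$ stretches most in the
direction which it maps to $\nabla h$, so that
$|\nabla X_3|=|\nabla h|\,\|\dd F\|$. It follows that
$\nabla h=O(\rho^{-1})$. Interior elliptic estimates then give
$\nabla^2h=O(\rho^{-2})$, and~\eqref{mse} gives
$\Delta w=\Delta h=O(\rho^{-4})$.

Take $0<\mu<\mu'<\min(1,\pi/\omega)$ and
$b_\pm=\rho^{\pm\mu}\cos\big(\mu'(\theta-\omega/2)\big)$. On the sector these
functions are comparable to $\rho^{\pm\mu}$, and
$\Delta b_\pm=-(\mu'^2-\mu^2)\rho^{-2}b_\pm$. For $C$ large, the maximum
principle yields $|w|\leq Cb_-+\e b_+$ on $\{\rho\geq3R\}$ for every $\e>0$.
Thus $w=O(\rho^{-\mu})$, and interior estimates for the reflected function
give $\nabla w=O(\rho^{-1-\mu})$.
\end{proof}

\begin{rem}\label{rem-spike}
Let $P$ be spacelike. Where its projection turns right we can take
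$\beta_j<\pi$, and the disk is an embedded graph near the vertex. Where it
turns left, prolong the incoming edge slightly and come back along it. The new
curve turns right at the vertex, and the construction applies to it with
$\beta=\pi$ at the tip. So, with an arbitrarily small overshoot, the disk can
be taken embedded near every vertex of $P$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy functional}
\label{section-energy}

From now on $P$ is as in Theorem~\ref{thm-closed}, with $N=n+3$ vertices. A
triangle bounds a planar disk, so we assume $n\geq1$. The aim of this section
is to describe disks bounded with overshoot as critical points.

\subsection{The space of admissible maps}

Let $u_i$ be a direction vector of $L_i$ with $\ip{u_i}{u_i}=1$. We call two
indices \emph{distant} if they are neither equal nor consecutive modulo $N$.

\begin{lemma}\label{lemma-segments}
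There are compact segments $S_i\subset L_i$ containing $a_i$ and $a_{i+1}$
such that, for all distant $i,j$:
\begin{itemize}
\item[(a)] there are $p_{ij}\in S_i$ and $p_{ji}\in S_j$ with $p_{ij}-p_{ji}$
timelike;
\item[(b)] no endpoint of $S_i$ lies in a lightlike plane containing $L_j$, or
on a lightlike line through an endpoint of $S_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $L_i-L_j$ is an affine plane avoiding $0$, so it contains timelike
vectors. Thus (a) holds for all sufficiently long segments. There are two
lightlike planes containing $L_j$, and each meets $L_i$ at most once. A light
cone meets $L_i$ at most twice. If the endpoints are chosen one after the
other, (b) therefore excludes only finitely many positions at each step.
\end{proof}

We normalize $t_1<\dots<t_n<t_{n+1}=0$, $t_{n+2}=1$, $t_{n+3}=\infty$, and we
denote by $I_i$ the open arc $(t_i,t_{i+1})$ of $\overline\R$. As coordinates
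we use
\[
s=(s_1,\dots,s_n)\in\R^n,\qquad s_i=\log(t_{i+1}-t_i).
\]
For maps $\C_+\to\L^3$ we set
\[
D(X)=\int|X_x|^2+|X_y|^2,\quad
B(X,Y)=\int\ip{X_x}{Y_x}+\ip{X_y}{Y_y},\quad E(X)=B(X,X).
\]
Let $\HH$ be the Hilbert space of harmonic maps with $D(X)<\infty$, identified
with their traces. Its norm is given by $\|X\|^2=D(X)+\|X\|_0^2$, where
$\|X\|_0^2=\int_\R|X|^2\dd x/(1+x^2)$. Weak convergence in $\HH$ implies
convergence for $\|\cdot\|_0$. For $X\in\HH$, the number $B(X,Y)$ depends only
on the trace of $Y$. Douglas' formula, applied to each coordinate, reads
\begin{equation}\label{douglas}
E(X)=\frac1{2\pi}\iint_{\R^2}
\frac{\ip{X(x)-X(x')}{X(x)-X(x')}}{(x-x')^2}\,\dd x\,\dd x',
\end{equation}
and likewise for $D$ with the Euclidean product. The admissible maps form the
closed convex set
\[
K_s=\{X\in\HH:\ X\in S_i\text{ almost everywhere on }I_i,\ i=1,\dots,N\}.
\]
They are bounded on $\C_+$ by a constant independent of $s$.

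\begin{lemma}\label{lemma-garding}
Let $X,X'\in K_s$ and $Y=X'-X$. Then
\[
E(X)\geq cD(X)-C,\qquad E(Y)\geq cD(Y)-C\|Y\|_0^2,
\]
where $c>0$ depends only on $P$, and $C$ is locally bounded in $s$. Under
\textup{(G1)} we have $E(Y)\geq cD(Y)$.
\end{lemma}

\begin{proof}
Let $x\in I_i$ and $x'\in I_j$. If $i,j$ are not distant, $X(x)-X(x')$ and
$Y(x)-Y(x')$ lie in the span of $u_i$ and $u_j$, on which the metric is
positive definite. Under (G1) this holds for $Y$ and all $i,j$. If $i,j$ are
distant, $(x-x')^{-2}\leq C(1+x^2)^{-1}(1+x'^2)^{-1}$. Now use~\eqref{douglas}.
\end{proof}

Let $\phi_s$ be the homeomorphism of $\R$ which maps each arc $I_i$ of the
parameter $0$ affinely onto the arc $I_i$ of the parameter $s$, with slope one
on the two unbounded arcs. We identify $X\in K_s$ with the trace
$\xi=X\circ\phi_s\in K_0$, and for all $\xi\in\HH$ we set
$\E(s,\xi)=E(\xi\circ\phi_s^{-1})$. The norms of $X$ and $\xi$ are comparable,
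locally uniformly in $s$.

The Dirichlet integral of a coordinate of $X$ is the minimum of
$\int(h_x^2/\phi_s'+\phi_s'h_y^2)$ among the functions $h$ whose trace is the
corresponding coordinate of $\xi$. These coercive quadratic forms depend
smoothly on $s$. So $\E(s,\cdot)$ is a smooth family of bounded quadratic
forms on $\HH$, and its derivative in $s$ is computed by keeping the
minimizers fixed:
\begin{equation}\label{derivative}
\frac{\partial\E}{\partial s_i}=-\iint_{I_i\times(0,\infty)}\Re q\ \dd x\,\dd y .
\end{equation}

\subsection{Stationary maps}

We call $X\in K_s$, or the corresponding pair $(s,\xi)$, \emph{stationary} if
$B(X,X'-X)\geq0$ for all $X'\in K_s$.

\begin{prop}\label{prop-stationary}
A stationary map satisfies
\begin{equation}\label{hopf}
\iint_{\C_+}|q|\leq C(1+|s|)\,|\partial_s\E|,
\end{equation}
with $C$ depending only on $n$. If moreover $\partial_s\E=0$, it is a
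generalized maximal disk bounded by $P$ with overshoot.
\end{prop}

\begin{proof}
Let $\chi$ be a smooth complex function with compact support in
$\C_+\cup I_i$, real on $I_i$. For small real $\tau$, the harmonic map
$X_\tau$ with the trace of $X(z+\tau\chi(z))$ lies in $K_s$. The difference
$X_\tau-X$ takes its values in $\R u_i$, so
\[
E(X_\tau)-E(X)=2B(X,X_\tau-X)+E(X_\tau-X)\geq0.
\]
Differentiating at $\tau=0$, as for~\eqref{derivative}, gives
$\Re\iint q\,\chi_{\bar z}=0$. By Weyl's lemma, the extension
$q(\bar z)=\overline{q(z)}$ is holomorphic across every $I_i$. It is
integrable on $\C$, so it is rational, with at most simple poles at
$t_1,\dots,t_{n+2}$, and it is $O(z^{-3})$ at infinity. Hence
\[
q=\sum_{i=1}^{n+1}\frac{k_i}{(z-t_i)(z-t_{i+1})},\qquad
k_i\in\R,\quad\sum k_i=0.
\]
The integral of $\Re q$ on the vertical half-line above $x\in I_i$ is
$-\pi k_i/(t_{i+1}-t_i)$. By~\eqref{derivative},
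$\partial\E/\partial s_i=\pi k_i$ for $i\leq n$. Make the affine change of
variable sending $t_1,t_{n+2}$ to $0,1$. It preserves the $k_i$ and
$\iint|q|$, and all the gaps become at least $e^{-2|s|}/(n+1)$. The modulus of
the $i$-th term then has integral at most $C(1+|s|)|k_i|$ on $\{|z|\leq2\}$.
Outside this disk $|q|\leq C|z|^{-3}\max|k_i|$. This proves~\eqref{hopf}.

Assume now $\partial_s\E=0$, so that $q=0$. Write $X-a_i=wu_i+X^\perp$ with
$X^\perp$ orthogonal to $u_i$. The map $X^\perp$ has zero trace on $I_i$ and
extends harmonically across it. Since $w_z^2=-\ip{X^\perp_z}{X^\perp_z}$, the
map $X$ is locally Lipschitz up to $I_i$.

Consider next a point $t_i$, which we may assume finite by conformal
invariance. Let $f$ be the orthogonal projection of $X-a_i$ onto the spacelike
plane spanned by $u_{i-1}$ and $u_i$. The normal component has zero trace near
$t_i$, so it tends to $0$ at $t_i$. For a cut-off function $0\leq\chi\leq1$
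supported near $t_i$, the trace of $X-\chi f$ is admissible. Stationarity then
gives $\iint\nabla\ip ff\cdot\nabla\chi\leq0$, so the even extension of
$\ip ff$ is subharmonic near $t_i$. One linear form in $f$ vanishes on
$I_{i-1}$, and an independent one vanishes on $I_i$. On the half-disks $U_r$
of center $t_i$ and radius $r$, the mean value and Poincar\'e inequalities
therefore give
\[
\sup_{U_{r/2}}|f|^2\leq\frac C{r^2}\iint_{U_r}|f|^2\leq
C'\iint_{U_r}|\nabla f|^2\longrightarrow0\qquad(r\to0).
\]
Thus $X$ is continuous at $t_i$, with value $a_i$. Finally $e\not\equiv0$ by
Lemma~\ref{lemma-null}, because $a_2-a_1$ is spacelike and non-zero.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lemma-compact}
Let $s^k\to s$ and $\xi_k\in K_0$, with $\E(s^k,\xi_k)$ bounded above. Assume
that $\partial_\xi\E(s^k,\xi_k)(\xi'-\xi_k)\geq-\eta_k\|\xi'-\xi_k\|$ for all
$\xi'\in K_0$, where $\eta_k\to0$. Then a subsequence of $(\xi_k)$ converges
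in $\HH$ to some $\xi$, and $(s,\xi)$ is stationary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-garding} the sequence is bounded. Let $\xi\in K_0$ be the
weak limit of a subsequence. Then
\[
2\E(s^k,\xi-\xi_k)=\partial_\xi\E(s^k,\xi)(\xi-\xi_k)
-\partial_\xi\E(s^k,\xi_k)(\xi-\xi_k)\leq o(1),
\]
and $\|\xi-\xi_k\|_0\to0$. By Lemma~\ref{lemma-garding} again the convergence
is strong, and the inequality passes to the limit.
\end{proof}

\begin{lemma}\label{lemma-neck}
If $|s^k|\to\infty$, then along a subsequence there are fixed distant indices
$i,j$ and half-annuli $\{r_k<|z-x_k|<R_k\}\cap\C_+$, with $x_k\in\R$ and
$R_k/r_k\to\infty$, whose straight sides lie in $I_i$ and $I_j$.
\end{lemma}

\begin{proof}
We may assume that the length of each bounded arc, divided by the largest such
length, converges. Some limits are zero and some are not. Take a maximal
string of consecutive bounded arcs with limit zero. Its two neighbors have
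distant indices, and the length of the string is negligible compared with
theirs.
\end{proof}

The next result is where the choice of the endpoints of the $S_i$ matters.

\begin{prop}\label{prop-compact}
Let $(s^k,\xi_k)$ be stationary pairs along which $\E$ and
$(1+|s|)|\partial_s\E|$ are bounded above. Then $(s^k)$ is bounded.
\end{prop}

\begin{proof}
Let $X_k\in K_{s^k}$ be the corresponding maps. By Lemma~\ref{lemma-null} we
have $|e|\leq e+2|q|$. With~\eqref{hopf}, this bounds the conformally
invariant integral $\iint(|e|+|q|)$. Suppose $|s^k|\to\infty$. The logarithm
maps the half-annuli of Lemma~\ref{lemma-neck} onto rectangles of height $\pi$
and length $T_k\to\infty$. Cut them into $\lfloor\sqrt{T_k}\rfloor$ equal
rectangles, and keep one on which the integral is smallest. After a
translation, a subsequence of $(X_k)$ converges to a bounded harmonic map $X$
on $\R\times(0,\pi)$ with $e\equiv q\equiv0$. By Lemma~\ref{lemma-null}, $X$
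takes its values in a lightlike line.

Say that the side $y=0$ comes from $I_i$, and let $w_k=\ip{X_k}{u_i}$. Let
$\gamma=\ip b{u_i}$ with $b\in S_i$, and let $0\leq\chi\leq1$ be smooth with
compact support in $\R\times[0,\pi)$. The trace of
$X_k+\chi(\gamma-w_k)u_i$ is admissible, so
\begin{equation}\label{vi}
\iint\chi|\nabla w_k|^2\leq\iint(\gamma-w_k)\nabla w_k\cdot\nabla\chi .
\end{equation}
Replacing $\chi$ by $\chi^2$, we see that $w_k$ is locally bounded in $H^1$ up
to the side $y=0$. So is the component of $X_k$ orthogonal to $u_i$, by
reflection. The same holds at $y=\pi$. Hence $X_k\to X$ weakly in
$H^1_{\rm loc}$ of the closed strip, and the traces of $X$ lie in $S_i$ and
$S_j$. A lightlike line meets a spacelike one at most once, so these traces
are constants $p\in S_i$ and $p'\in S_j$. Since $X$ is bounded,
$X=p+y\nu/\pi$, where $\nu=p'-p$. This vector is non-zero because $L_i$ and
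$L_j$ are disjoint, and it is lightlike.

Inequality~\eqref{vi} passes to the limit by lower semi-continuity. After an
integration by parts it becomes $\ip\nu{u_i}\ip{b-p}{u_i}\leq0$ for all
$b\in S_i$. Thus either $p$ is an endpoint of $S_i$, or $L_i$ lies in the
lightlike plane $p+\nu^\perp=p'+\nu^\perp$. The same alternative holds for
$p'$ and $L_j$. The two lines are not coplanar, and the three other cases
contradict Lemma~\ref{lemma-segments}(b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimax construction}
\label{section-minimax}

We first construct admissible maps which follow a timelike chord across every
long neck.

\begin{prop}\label{prop-family}
There is a continuous map $s\mapsto\xi_s$ from $\R^n$ to $K_0$ such that
$\E(s,\xi_s)\to-\infty$ as $|s|\to\infty$.
\end{prop}

\begin{proof}
For consecutive $i,j$, let $p_{ij}=p_{ji}$ be the common vertex. For
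$x\in I_i$ and $j\neq i$ we set
\[
k_j(x)=\int_{I_j}\frac{\dd x'}{(x-x')^2},\qquad
\lambda_j=\frac{k_j}{\sum_{l\neq i}k_l},\qquad
X(x)=\sum_{j\neq i}\lambda_j(x)\,p_{ij}\in S_i .
\]
The weights $\lambda_j$ are invariant under homographies, because the measure
$\dd x\,\dd x'/(x-x')^2$ is. In a coordinate where $I_i=(0,\infty)$ and
$I_j=(-\beta,-\alpha)$, with $0\leq\alpha<\beta\leq\infty$, we have
\[
\lambda_j=\frac x{x+\alpha}-\frac x{x+\beta},\qquad k_j=\frac{\lambda_j}x .
\]
So $X$ is smooth on each closed arc, depends smoothly on $s$ there, and equals
$a_i$ at $t_i$. Hence $\xi_s=X\circ\phi_s$ depends continuously on $s$ as a
Lipschitz map on the circle $\overline\R$, and thus as an element of $K_0$.

We estimate~\eqref{douglas}, with constants independent of $s$. On $I_i$, the
map $X$ is a combination, with bounded coefficients, of a constant and of
functions $x/(x+\alpha)$ with $0<\alpha<\infty$. The squared difference
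quotient of each of these functions has integral $1$ on $(0,\infty)^2$. So the
contribution of $I_i\times I_i$ is bounded.

For $j\neq i$, let $V_{ij}=\ip{p_{ij}-p_{ji}}{p_{ij}-p_{ji}}$. On
$I_i\times I_j$ the numerator in~\eqref{douglas} differs from $V_{ij}$ by at
most $C\big(1-\lambda_j(x)\big)+C\big(1-\lambda_i(x')\big)$. We have
$1-\lambda_j=\frac\alpha{x+\alpha}+\frac x{x+\beta}$ and
$\lambda_j\leq\min\big(\frac x{x+\alpha},\frac\beta{x+\beta}\big)$, so that
\[
\int_{I_i}(1-\lambda_j)k_j\,\dd x\leq
\int_0^\infty\Big(\frac\alpha{(x+\alpha)^2}+\frac\beta{(x+\beta)^2}\Big)\dd x
\leq2 .
\]
The same bound holds with $i$ and $j$ exchanged. Since $V_{ij}=0$ for
consecutive indices, we obtain
\[
\E(s,\xi_s)=\frac1{2\pi}\sum_{i,j\text{ distant}}V_{ij}
\iint_{I_i\times I_j}\frac{\dd x\,\dd x'}{(x-x')^2}+O(1).
\]
All the $V_{ij}$ in this sum are negative. In the situation of
Lemma~\ref{lemma-neck}, one of the integrals is at least $\log(R_k/4r_k)$,
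which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-closed}(i)]
By Lemma~\ref{lemma-garding}, $m=\inf_{K_0}\E(0,\cdot)$ is finite. Choose a
closed ball $Q\subset\R^n$ centered at $0$ such that $\E(s,\xi_s)<m$ on
$\partial Q$. Let $\Gamma$ be the set of continuous maps
$\gamma:Q\to\R^n\times K_0$ with $\gamma(s)=(s,\xi_s)$ on $\partial Q$, and
let $J(\gamma)=\max\E\circ\gamma$. By Brouwer's theorem the first component of
$\gamma$ vanishes somewhere, so $c=\inf_\Gamma J\geq m$.

Fix $\delta>0$ and $\gamma_0\in\Gamma$ with $J(\gamma_0)\leq c+\delta$. For
$\eta>0$, give the tangent vector $(\sigma,\zeta)$ at
$(s,\xi)\in\R^n\times\HH$ the length $|\sigma|/(1+|s|)+\eta\|\zeta\|$; the
weight is that of Cerami's compactness condition. The resulting distance is
complete, and so is the uniform distance $d$ on $\Gamma$. Ekeland's
principle~\cite{Ekeland} provides $\gamma\in\Gamma$ with
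\[
J(\gamma)\leq c+\delta,\qquad d(\gamma,\gamma_0)\leq1,\qquad
J(\gamma')\geq J(\gamma)-\delta\,d(\gamma,\gamma')\quad(\gamma'\in\Gamma).
\]
Let $A\subset Q$ be the compact set where $\E\circ\gamma$ is maximal. It does
not meet $\partial Q$. We claim that at some point $(s,\xi)\in\gamma(A)$,
\begin{equation}\label{almost}
\dd\E(\sigma,\xi'-\xi)\geq
-2\delta\Big(\frac{|\sigma|}{1+|s|}+\eta\|\xi'-\xi\|\Big)
\qquad(\sigma\in\R^n,\ \xi'\in K_0).
\end{equation}
Otherwise, near each point of $A$, the unit vector pointing from $\gamma$ to a
suitable fixed point of $\R^n\times K_0$ satisfies $\dd\E<-2\delta$. A finite
partition of unity combines these vectors into a continuous field $V$ along
$\gamma$, of length at most $1$, vanishing on $\partial Q$, and with
$\dd\E(V)<-2\delta$ on $A$. By convexity, $\gamma+\tau V\in\Gamma$ for small
$\tau>0$. It satisfies $J(\gamma+\tau V)\leq J(\gamma)-2\delta\tau$ and lies
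at distance at most $\tau+o(\tau)$ from $\gamma$. This contradicts the choice
of $\gamma$.

Since $d(\gamma,\gamma_0)\leq1$, the parameter $s$ in~\eqref{almost} lies in a
bounded set independent of $\eta$. Letting $\eta\to0$, we get from
Lemma~\ref{lemma-compact} a stationary pair with $\E\leq c+\delta$ and
$(1+|s|)|\partial_s\E|\leq2\delta$. Now let $\delta\to0$. By
Proposition~\ref{prop-compact} and Lemma~\ref{lemma-compact}, a subsequence of
these pairs converges to a stationary pair with $\partial_s\E=0$. We conclude
by Proposition~\ref{prop-stationary}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branch points}
\label{section-branch}

In this last section we assume (G1) and prove Theorem~\ref{thm-closed}(ii).

\subsection{The choice of the solution}

By Lemma~\ref{lemma-garding}, $E$ is now strictly convex and coercive on
$K_s$. It has a unique minimizer, which is also its only stationary point. Let
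$\xi(s)\in K_0$ correspond to it, and set $\Psi(s)=\E(s,\xi(s))$. By
Lemma~\ref{lemma-compact}, $\xi(s)$ is continuous in $s$. By
Proposition~\ref{prop-family}, $\Psi$ tends to $-\infty$ at infinity, so it
reaches its maximum on a non-empty compact set. In this set we choose a point
$s$ \emph{at which $t_1$ is largest}. For all $\sigma\in\R^n$,
\[
\E\big(s+\sigma,\xi(s+\sigma)\big)\leq\Psi(s)\leq\E\big(s,\xi(s+\sigma)\big),
\]
and letting $\sigma\to0$ gives $\partial_s\E(s,\xi(s))=0$. The minimizer
$X\in K_s$ is therefore a generalized maximal disk bounded by $P$ with
overshoot. It remains to prove the following.

\begin{prop}\label{prop-branch}
The map $X$ has no branch point in $\C_+$.
\end{prop}

\subsection{Splitting a branch point}

Suppose that $z_0$ is a branch point. Then $X=X(z_0)+\Re f$, where $f$ is
holomorphic and vanishes at $z_0$ to an order $p\geq2$. The leading
coefficient of $f$ is a null vector of $\C^3$. We can thus choose complex
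linear coordinates $f=(f_0,f_1,f_2)$ with $\ip ff=f_0^2-f_1f_2$, in which
$f_1$ has order $p$ and $f_0,f_2$ have larger orders. Take a holomorphic
coordinate $\zeta$ centered at $z_0$, defined on a disk $\{|\zeta|<4\}$
relatively compact in $\C_+$, in which $f_1$ is a constant multiple of
$\zeta^p$. For small $\e\in\C$ and $|w|>|\e|$ we set
\[
\varphi_\e(w)=w\Big(1-\frac\e w\Big)^{1/p}
=w-\frac\e p-\frac{p-1}{2p^2}\,\frac{\e^2}w-\cdots .
\]
The point of this choice is that $\varphi_\e^p=w^{p-1}(w-\e)$ is a polynomial.

Let $\chi$ be smooth, equal to $0$ for $|w|\leq1/4$ and to $1$ for
$|w|\geq1/2$. The formula $\zeta=(1-\chi)(w-\e/p)+\chi\varphi_\e$ defines a
diffeomorphism of the unit disk onto a domain $U_\e$, holomorphic near the
unit circle. We give $\C_+$ a new complex structure by declaring $w$
holomorphic on $U_\e$ and changing nothing outside. Uniformizing it, with
$0,1,\infty$ fixed, moves the points $t_i$ to points $t_i(\e)$, with
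coordinates $s(\e)$. We write
\[
f\circ\varphi_\e=\sum_{k\in\Z}c_kw^k,\qquad
N_\e^2=\sum_{k\geq1}k|c_{-k}|^2 .
\]

\begin{lemma}
There are constants $b\in\C\smallsetminus\{0\}$ and $C$ such that, for small
$\e$,
\begin{align}
t_1(\e)&=t_1+\Re(b\e^2)+O(|\e|^3),\label{t1}\\
\Psi(s(\e))&\geq\Psi(s)+2\pi\Re\sum_{k\geq1}k\ip{c_k}{c_{-k}}-CN_\e^2 .
\label{gain}
\end{align}
\end{lemma}

\begin{proof}
The quasiconformal homeomorphism of $\C_+$ with Beltrami coefficient $\mu$
which fixes $0,1,\infty$ moves $t_1$ by
$\Re\iint\mu\,\omega+O(\|\mu\|_\infty^2)$, where
\[
\omega=-\frac2\pi\,\frac{t_1(t_1-1)}{z(z-1)(z-t_1)}\,\dd z^2
\]
(see~\cite[Chapter~V]{Ahlfors}). Here
$\mu=\frac{p-1}{2p^2}\e^2\chi_{\bar\zeta}/\zeta+O(|\e|^3)$ in the coordinate
$\zeta$. Writing $\omega=\omega(\zeta)\dd\zeta^2$, we have
$\iint\chi_{\bar\zeta}\,\omega(\zeta)/\zeta=\pi\omega(0)\neq0$. This
proves~\eqref{t1}.

Let $D_\e,B_\e,E_\e$ refer to the new structure. Let $Z$ be the continuous map
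which equals $X$ outside $U_\e$ and is harmonic in $w$ inside. In $U_\e$ it
equals $\Re\sum_{k\geq1}(c_k+\bar c_{-k})w^k$ up to a constant, so its energy
there is $\pi\sum_{k\geq1}k\ip{c_k+\bar c_{-k}}{\bar c_k+c_{-k}}$. By Stokes'
formula, the original energy of $X$ in $U_\e$ is
$\pi\sum_{k\in\Z}k\ip{c_k}{\bar c_k}$. Hence
\begin{equation}\label{EZ}
E_\e(Z)=E(X)+2\pi\Re\sum_{k\geq1}k\ip{c_k}{c_{-k}}+O(N_\e^2).
\end{equation}
The jump of the radial derivative of $Z$ across $|w|=1$ is, up to sign,
$2\Re\sum_{k\geq1}kc_{-k}w^{-k}$. Green's formula thus gives, for every $Y$ of
finite Dirichlet integral,
\begin{equation}\label{defect}
|B_\e(Z,Y)-B(X,Y)|\leq CN_\e D_\e(Y)^{1/2}.
\end{equation}
Let $Z'$ be harmonic for the new structure, with the same trace as $X$.
Applying~\eqref{defect} to each coordinate of $Z-Z'$, which has zero trace, we
find $D_\e(Z-Z')\leq CN_\e^2$. Therefore
$E_\e(Z')=E_\e(Z)-E_\e(Z-Z')\geq E_\e(Z)-CN_\e^2$.

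Write the minimizer for the new structure as $Z'+Y$. Since $Y$ is harmonic for
this structure, $B_\e(Z',Y)=B_\e(Z,Y)$. Since the trace of $X+Y$ is
admissible, $B(X,Y)\geq0$. By~\eqref{defect} and Lemma~\ref{lemma-garding},
\[
\Psi(s(\e))=E_\e(Z'+Y)\geq E_\e(Z')-CN_\e D_\e(Y)^{1/2}+cD_\e(Y)
\geq E_\e(Z)-C'N_\e^2 .
\]
Together with~\eqref{EZ}, this proves~\eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-branch}]
Conformality reads $f_2'=(f_0')^2/f_1'$. If $f_0$ is a function of $\zeta^p$,
then so is $f$, and $c_{-k}=0$ for all $k\geq1$. By~\eqref{gain}, $s(\e)$ is
then a maximum point of $\Psi$ for all small $\e$. By~\eqref{t1}, this
contradicts the maximality of $t_1$.

Otherwise, $f_0$ is the sum of a function of $\zeta^p$ of order at least $2p$
and of a function $g=a\zeta^l+O(\zeta^{l+1})$, where $a\neq0$, $l>p$, and $p$
does not divide $l$. By conformality, $f_2$ is a function of $\zeta^p$ up to a
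term $O(\zeta^{l+1})$.

For $F,G$ holomorphic on $\{|\zeta|<4\}$, let $F_k,G_k$ be the Laurent
coefficients of $F\circ\varphi_\e$ and $G\circ\varphi_\e$, and let
$[F,G]=\sum_{k\geq1}kF_kG_{-k}$. We need two properties.
\begin{itemize}
\item If $F$ is a function of $\zeta^p$, then $F_k=0$ for $k<0$. So $[G,F]=0$,
and also $[F,G]=\frac1{2\pi i}\oint_{\partial U_\e}G\,\dd F=0$.
\item If $F=O(\zeta^m)$, Cauchy's estimates on $|w|=2|\e|$ and $|w|=2$ give
$|F_k|\leq C\min\{(2|\e|)^{m-k},2^{m-k}\}$. So $[F,G]=O(|\e|^{m+m'})$ if
moreover $G=O(\zeta^{m'})$.
\end{itemize}
They imply that $N_\e=O(|\e|^{l+1})$ and
\begin{align*}
\sum_{k\geq1}k\ip{c_k}{c_{-k}}
&=[f_0,f_0]-\tfrac12[f_1,f_2]-\tfrac12[f_2,f_1]\\
&=[g,g]=a^2[\zeta^l,\zeta^l]+O(|\e|^{2l+1}).
\end{align*}
Let $r=l/p$ and $b_j=(-1)^j\binom rj$. Then
$\varphi_\e^l=\sum_{j\geq0}b_j\e^jw^{l-j}$, so that
\[
[\zeta^l,\zeta^l]=\kappa\,\e^{2l},\qquad
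\kappa=\sum_{j=0}^{l-1}(l-j)b_jb_{2l-j}.
\]
Set $W_j=j(2l-j-r)b_jb_{2l-j}$. The relation $(j+1)b_{j+1}=(j-r)b_j$ gives
$W_{j+1}-W_j=-2r(l-j)b_jb_{2l-j}$. Summing, we find
\[
\kappa=-\frac{W_l}{2r}=-\frac{l(p-1)}2\,b_l^2 ,
\]
which is not zero because $r$ is not an integer. Inequality~\eqref{gain}
becomes
\[
\Psi(s(\e))\geq\Psi(s)+2\pi\kappa\,\Re(a^2\e^{2l})-C|\e|^{2l+1}.
\]
For small $\e$ of suitable argument, the right-hand side exceeds the maximum
$\Psi(s)$. This contradiction proves Proposition~\ref{prop-branch}, and with
it Theorem~\ref{thm-closed}.
\end{proof}

\end{document}
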